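\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Liouville theorems for degenerate Monge-Amp\`ere equations in dimensions three and higher}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $\al>-1$, each convex generalized solution of
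\[
\det\nabla^2u=|x_1|^\al\quad\mbox{in }\R^3
\]
is the sum of a multiple of $|x_1|^{2+\al}$ and a quadratic polynomial. No growth or symmetry is assumed. This extends a planar theorem of Jin and Xiong, and there is a corresponding result when $|x_1|^\al$ is replaced by any doubling measure in $x_1$. In $\R^n$ with $n\ge4$, we obtain the same classification when $\al$ is close to $0$. We also obtain it for every $\al>-1$ if the solution grows at most quadratically on one $(n-3)$-dimensional subspace of $\{x_1=0\}$.
\end{abstract}

\section{Introduction}

By the theorem of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}, quadratic polynomials are the only classical convex solutions of $\det\nabla^2u=1$ in $\R^n$. Caffarelli extended this to generalized (Alexandrov) solutions; see \cite{CL1}. We study the same question when the right hand side vanishes or blows up on a hyperplane:
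\begin{equation}\label{eq:power}
\det\nabla^2u=|x_1|^\al\quad\mbox{in }\R^n,\qquad\al>-1.
\end{equation}

For $n=2$, this equation is a blowup limit in the work of Daskalopoulos-Savin \cite{DS} related to the Weyl problem, and Jin-Xiong \cite{JX} found all its solutions. Their proof uses that the partial Legendre transform of a planar solution satisfies a linear equation of Grushin type, to which the Harnack inequality of Caffarelli-Guti\'errez \cite{CG} applies. For $n\ge3$ the transformed equation is fully nonlinear.

Later results concern domains with boundary. For $\al\ge0$, Savin \cite{S2} classified the solutions in a half space that have quadratic boundary values and grow like $O(|x|^{3+\al-\va})$. Jhaveri-Savin \cite{JS} classified optimal transports between half spaces whose densities are powers of the distance to the boundary. This applies to the solutions of \eqref{eq:power} with $\al>0$ that are even in $x_1$. Wang-Zhou \cite{WZ} treated Dirichlet and Neumann problems in the half plane, and Li-Liu-Ma-Zhang \cite{LLMZ} recently proved a splitting theorem for a related problem on $(0,\infty)^l\times\R^m$. All these results use a boundary condition. We know of no earlier classification of all solutions of \eqref{eq:power} with $n\ge3$ and $\al\neq0$.

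Write $x=(x_1,x')$. Our main result settles the three dimensional case.

\begin{thm}\label{thm:main}
Let $n=3$, $\al>-1$, and let $u$ be a convex generalized solution of \eqref{eq:power}. Then there are a positive definite $2\times2$ matrix $A$, a vector $b\in\R^2$ and an affine function $\ell$ such that
\[
u(x)=\frac{|x_1|^{2+\al}}{(\al+1)(\al+2)\det A}+\frac12A(x'+x_1b)\cdot(x'+x_1b)+\ell(x).
\]
\end{thm}

The proof does not use the homogeneity of $|x_1|^\al$. A nonzero Radon measure $\nu$ on $\R$ is \emph{$K$-doubling} if $\nu((s-2r,s+2r))\le K\nu((s-r,s+r))$ for all $s\in\R$ and $r>0$. Such a measure may be singular. The measure $|s|^\al\ud s$ is doubling, with $K$ locally bounded in $\al>-1$. Consider
\begin{equation}\label{eq:nu}
\det\nabla^2u=\nu(x_1),
\end{equation}
meaning that $u$ is convex and has Monge-Amp\`ere measure $\nu\otimes\ud x'$. Let $\Phi''=\nu$ and $\Phi(0)=\Phi'(0)=0$. We call
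\[
\frac{\Phi(x_1)}{\det A}+\frac12A(x'+x_1b)\cdot(x'+x_1b)+\ell(x),\qquad A>0,
\]
the \emph{standard solutions} of \eqref{eq:nu}. Theorem \ref{thm:main} is a special case of the following.

\begin{thm}\label{thm:doubling}
If $n\in\{2,3\}$ and $\nu$ is doubling, then every solution of \eqref{eq:nu} in $\R^n$ is standard.
\end{thm}

The doubling assumption cannot be dropped: $2e^{x_1/2}\cosh x_2+x_3^2/2$ solves $\det\nabla^2u=e^{x_1}$ and is not standard. In higher dimensions we have the following alternative.

\begin{thm}\label{thm:gap}
Let $n\ge4$ and let $\nu$ be $K$-doubling. There exists $\va=\va(n,K)>0$ with the following property. If a solution $u$ of \eqref{eq:nu} in $\R^n$ is not standard, then for every $(n-3)$-dimensional affine subspace $E$ of a hyperplane $\{x_1=\mathrm{const}\}$,
\[
\sup_{E\cap B_R}u\ge R^{2+\va}\quad\mbox{for all large }R.
\]
\end{thm}

Thus in $\R^4$ a quadratic upper bound along a single line in $\{x_1=0\}$ forces $u$ to be standard. A growth condition on a subspace appears earlier in the Liouville theorem of Jian-Tu \cite{JT} for a Neumann problem. In the next result no growth is assumed.

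\begin{thm}\label{thm:high}
Let $n\ge4$.
\begin{itemize}
\item[(a)] The set of $\al>-1$ for which every solution of \eqref{eq:power} is standard is open and contains $0$.
\item[(b)] For every $\al>-1$, a solution of \eqref{eq:power} that is even in each of $x_4,\dots,x_n$ is standard.
\end{itemize}
\end{thm}

One expects Theorem \ref{thm:main} to hold for all $n$ and all $\al>-1$. We have not been able to prove or disprove this. Remark \ref{rem:obstacle} shows where our argument uses $n=3$.

Pogorelov's estimate bounds $\nabla^2_{x'}u$ from above, and the difficulty is to bound it from below. For a constant right hand side and periodic Dirichlet data, Guan-Phong \cite{GP1} proved such a lower bound by the maximum principle, also for $n\le3$. We need an interior bound that depends only on $K$. We show that each pure second derivative of the partial Legendre transform in the dual variables solves a nonsymmetric equation in divergence form. Its coefficients are not known to be bounded, but they are integrable along lines, and this is enough for Moser's iteration.

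The paper is organized as follows. Section \ref{sec:prelim} collects facts on sections and on the partial Legendre transform. Section \ref{sec:grushin} treats the linear equation. In Section \ref{sec:three} we prove the interior estimate and Theorem \ref{thm:doubling}. Section \ref{sec:flat} contains a perturbation result in all dimensions, which is used in Section \ref{sec:high} to prove Theorems \ref{thm:gap} and \ref{thm:high}.

\section{Normalized solutions and the partial Legendre transform}\label{sec:prelim}

From now on $x=(t,y)$, where $t=x_1$, $y\in\R^m$ and $m=n-1$, and $Q_r=(-r,r)^n$. Constants are \emph{universal} if they depend only on $n$ and $K$. Unless stated otherwise, $c,C,\gamma>0$ are universal and may change from line to line. For some universal $\kappa\ge1$ and all intervals $\mathcal I'\subset\mathcal I$,
\begin{equation}\label{eq:int}
c\,(|\mathcal I'|/|\mathcal I|)^\kappa\le\nu(\mathcal I')/\nu(\mathcal I)\le C(|\mathcal I'|/|\mathcal I|)^\gamma .
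\end{equation}
A \emph{rescaling} of $u$, with center $x_0$ and height $h>0$, is a function
\begin{equation}\label{eq:rescale}
\hat u(t,y)=h^{-1}(u-\ell)\big(x_0+(rt,Jy+tb)\big),
\end{equation}
where $r>0$, $J$ is invertible and $\ell$ is affine. It solves \eqref{eq:nu} with another $K$-doubling measure, and it is standard if and only if $u$ is. Every ellipsoid centered at $0$ is the image of $B_1$ under a map $(t,y)\mapsto(rt,Jy+tb)$.

The measure $\nu\otimes\ud y$ gives an ellipsoid $\mathcal E$, with projection $\mathcal I$ on the $t$-axis, a mass comparable to $|\mathcal E|\nu(\mathcal I)/|\mathcal I|$. Hence it has the doubling property on convex sets, and Caffarelli's theory applies \cite{C1,C2,C3}; see also \cite{G,GH}. We use the following standard consequences. Here $S(x_0,h)=\{x:u(x)<u(x_0)+\nabla u(x_0)\cdot(x-x_0)+h\}$.

\begin{itemize}
\item[(F1)] A solution in $\R^n$, or in a bounded convex domain with constant boundary values, is strictly convex and $C^1$. If $\nu=f(t)\ud t$ with $f$ smooth and positive, then it is smooth, and we call it a \emph{smooth solution}.
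\item[(F2)] If $S(x_0,h)$ is compactly contained in the domain, then some rescaling with center $x_0$ and height $h$ is \emph{normalized}. This means that it vanishes at $0$ together with its gradient, and $B_{1/C_0}\subset S(0,1)\subset B_{C_0}$ for a universal $C_0$.
\item[(F3)] For a normalized solution, $c\le\nu((-1,1))\le C$ and $|\nabla u|\le C$ in $S(0,7/8)$. There is a universal $h_0>0$ such that, if $u(x)\le3/4$ and $h\le h_0$, then $S(x,h)\subset\subset S(0,1)$ and $\operatorname{diam}S(x,h)\le Ch^\gamma$.
\item[(F4)] Every sequence of normalized entire solutions has a subsequence that converges locally uniformly to a normalized entire solution, and the corresponding measures converge weakly.
\end{itemize}
Mollifications of $\nu$ are smooth, positive and $K$-doubling. Solving the Dirichlet problem with them, we can approximate an entire solution uniformly on any section by smooth solutions. Our estimates are insensitive to the value of $C_0$, so they apply to these approximations. Bounds on $\nabla_y^2u$ then pass to the limit in the sense of distributions.

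For a smooth solution, let
\[
T(t,y)=(t,\nabla_yu)=:(t,p),\qquad v(t,p)=y\cdot p-u(t,y),
\]
and put $N=\nabla_y^2u$ and $M=\nabla_p^2v=N^{-1}$. We use $T$ to regard functions of $(t,y)$ as functions of $(t,p)$. The partial Legendre transform $v$ satisfies (see, e.g., \cite{GP2})
\begin{equation}\label{eq:v}
v_{tt}+f(t)\det\nabla_p^2v=0.
\end{equation}
Let $(u^{ij})=(\nabla^2u)^{-1}$, $L=u^{ij}\pa_{ij}$ and $\Gamma(w)=u^{ij}w_iw_j$. For a direction $e$ in the $y$-space, $Lu_e=0$ and $Lu_{ee}\ge0$. Moreover,
\begin{equation}\label{eq:L}
L=\frac{\det N}{f}\,\pa_{tt}+N_{ij}\pa_{p_i}\pa_{p_j}\ \mbox{ in the variables }(t,p),\qquad\Gamma(w)\ge M\nabla_yw\cdot\nabla_yw.
\end{equation}
The following is Pogorelov's estimate; cf.\ \cite{S2}.

\begin{lem}\label{lem:pog}
Let $u$ be a smooth solution such that $\{u<h\}$ is compactly contained in its domain, and let $e\in\R^m$. Then $(h-u)u_{ee}\le C(n,\sup_{\{u<h\}}|u_e|)$ in $\{u<h\}$.
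\end{lem}

\begin{proof}
Let $\eta=h-u$. At a maximum point of $\log\eta+\log u_{ee}+u_e^2/2$, choose affine coordinates in which $\nabla^2u=I$ and $e$ points along the first axis. There $u_{11i}=u_i/\eta$ for $i>1$, and $L\log u_{ee}\ge\sum_{i>1}u_{11i}^2$. Applying $L$ to the test function gives $0\ge u_{ee}-n/\eta-u_e^2/(\eta^2u_{ee})$. Hence $\eta u_{ee}\le n+|u_e|$ at that point.
\end{proof}

\begin{lem}\label{lem:box}
There is a universal $r_0>0$ such that every normalized solution satisfies $N\le CI$ in $S(0,3/4)$, $Q_{r_0}\subset T(S(0,1/2))$, and $T(S(0,h))\subset Q_{Ch^\gamma}$ for $h\le1/2$.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem:pog} and (F3). If $(t,p)\in Q_r$, then $u(t,y)-p\cdot y$ is at most $Cr$ at $y=0$ and at least $1-Cr$ where $u=1$. For small $r$ it thus has an interior minimum in $y$, at which $u\le Cr$. This proves the second statement. In $S(0,h)$ we have $|t|\le Ch^\gamma$ by (F3), and $|p|\le C\sqrt h$ because $u\ge0$ and $N\le CI$.
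\end{proof}

\begin{lem}\label{lem:split}
Let $u$ be an entire solution and let $E\subset\R^m$ be a subspace. If $u_{ee}$ is constant for each $e\in E$, then a rescaling of $u$ has the form $|y'|^2/2+\bar u(t,y'')$, where $y'\in E$, $y''\in E^\perp$ and $\bar u$ is an entire solution. If $E=\R^m$, then $u$ is standard.
\end{lem}

\begin{proof}
We have $u=\frac12Ay'\cdot y'+a(t,y'')\cdot y'+a_0(t,y'')$, and $A>0$ by strict convexity. The second differences of $u$ in $(t,y'')$ are nonnegative for every $y'$, so $a$ is affine. Now complete the square.
\end{proof}

\section{A Grushin type equation with unbounded coefficients}\label{sec:grushin}

In this section $p\in\R^2$, $\nabla=\nabla_p$ and $\ud\omega=f(t)\,\ud t\,\ud p$. We assume that $f$ is smooth, positive and $K$-doubling, with $\Lambda^{-1}\le\int_{-1}^1f\le\Lambda$. Let $\cA(t,p)$ be a smooth $2\times2$ matrix, not necessarily symmetric. Suppose that for some function $G$ and all $\xi\in\R^2$,
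\begin{equation}\label{eq:structure}
\cA\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|\cA\xi|^2\le G\,\cA\xi\cdot\xi\quad\mbox{in }Q_1,\qquad\sup_{t,p_1}\int_{-1}^1G\,\ud p_2\le\Lambda.
\end{equation}

\begin{prop}\label{prop:growth}
Let $g\ge0$ be a smooth solution of
\[
g_{tt}+f\operatorname{div}_p(\cA\nabla g)=0\quad\mbox{in }Q_1.
\]
If $\omega(\{g\ge1\}\cap Q_{3/4})\ge\frac12\omega(Q_{3/4})$, then $g\ge c(K,\Lambda)>0$ in $Q_{1/2}$.
\end{prop}

\begin{proof}
We follow Moser's method \cite{M}. Constants depend on $K$ and $\Lambda$. Fix $\eta>0$, and put $z=(-\log(g+\eta))^+$ and $\mathcal Q(z)=z_t^2+f\cA\nabla z\cdot\nabla z$. For every Lipschitz $\varphi\ge0$ with compact support,
\begin{equation}\label{eq:sub}
\int(z_t\varphi_t+f\cA\nabla z\cdot\nabla\varphi)\le-\int\varphi\,\mathcal Q(z).
\end{equation}

\emph{Step 1}: An $L^2$ bound. Take $\varphi=\chi^2$, where $\chi$ is a cutoff function equal to $1$ in $Q_{3/4}$. By \eqref{eq:structure},
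\[
\int\chi^2\mathcal Q(z)\le4\int(\chi_t^2+fG|\nabla\chi|^2)\le C.
\]
Averaging first in $t$ with weight $f$, and then in $p$, gives the Poincar\'e inequality
\[
\int_{Q_{3/4}}|z-\bar z|^2\ud\omega\le C\int_{Q_{3/4}}(z_t^2+f|\nabla z|^2),
\]
where $\bar z$ is the $\omega$-average. Since $z$ vanishes on half of $Q_{3/4}$, we get $\int_{Q_{3/4}}z^2\ud\omega\le C$.

\medskip
\emph{Step 2}: An energy inequality without $G$. Let $Z=z^k$ with $k\ge1$, and $e(r)=\int_{Q_r}(Z_t^2+f|\nabla Z|^2)$. By \eqref{eq:sub}, $Z$ is a subsolution. Testing its inequality with $\chi^2Z$ gives, for $1/2\le r<R\le3/4$,
\[
e(r)\le\frac{C}{(R-r)^2}\int_{Q_R}Z^2(1+fG).
\]
For $0<\va\le1$, compare a value of $Z$ with its average on an interval of length $\va$. Using \eqref{eq:int}, we obtain on each coordinate segment of $Q_R$
\begin{equation}\label{eq:1d}
\begin{split}
\sup_{p_2}Z^2&\le2\va\int Z_{p_2}^2\,\ud p_2+2\va^{-1}\int Z^2\,\ud p_2,\\
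\sup_tZ^2&\le2\va\int Z_t^2\,\ud t+C\va^{-\kappa}\int Z^2f\,\ud t.
\end{split}
\end{equation}
Together with the last condition in \eqref{eq:structure}, this yields
\[
\int_{Q_R}Z^2(1+fG)\le C\va\,e(R)+C\va^{-\kappa}\int_{Q_R}Z^2\ud\omega.
\]
The choice $\va=c(R-r)^2$ gives $e(r)\le\frac12e(R)+C(R-r)^{-2-2\kappa}\int_{Q_R}Z^2\ud\omega$. The usual iteration in the radii \cite[Chapter 4]{HL} removes the first term:
\begin{equation}\label{eq:cacc}
e(r)\le C(R-r)^{-2-2\kappa}\int_{Q_R}Z^2\ud\omega.
\end{equation}

\emph{Step 3}: An $L^\infty$ bound. Let $Z^*(p)=\sup_{|t|<r}Z(t,p)$. By \eqref{eq:1d} with $\va=1$ and the embedding $H^1\subset L^4$ in two variables,
\[
\int_{Q_r}Z^3\ud\omega\le\|Z^*\|_{L^2}\int_{-r}^r\|Z(t,\cdot)\|_{L^4}^2f\,\ud t\le C\Big(e(r)+\int_{Q_r}Z^2\ud\omega\Big)^{3/2}.
\]
By \eqref{eq:cacc}, $\|z^k\|_{L^3(Q_r,\omega)}\le C(R-r)^{-1-\kappa}\|z^k\|_{L^2(Q_R,\omega)}$. Iterating with $k=(3/2)^j$ and using Step 1, we get $z\le C$ in $Q_{1/2}$. Finally let $\eta\to0$.
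\end{proof}

\section{Regularity and the Liouville theorem in dimension three}\label{sec:three}

In this section $n=3$, and numerical subscripts on $v$ and $w$ denote derivatives in $p$. If $w=v_{11}$, then
\[
(v_{11}v_{22}-v_{12}^2)_{11}=v_{22}w_{11}-2v_{12}w_{12}+v_{11}w_{22}+2v_{122}w_1-2v_{112}w_2.
\]
Hence, differentiating \eqref{eq:v} twice in $p_1$, we find
\begin{equation}\label{eq:w}
w_{tt}+f\operatorname{div}_p(\cA\nabla_pw)=0,\qquad\cA=\begin{pmatrix}v_{22}&-3v_{12}\\v_{12}&v_{11}\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:structure}
Let $u$ be a normalized smooth solution. Then the $\omega$-average of $v_{11}$ over $Q_{3r_0/4}$ is at most a universal constant $C_1$. If $v_{11}\le\Lambda_0$ in $Q_{r_0}$, then \eqref{eq:w}, dilated to $Q_1$, satisfies the assumptions of Section \ref{sec:grushin} with $\Lambda=\Lambda(K,\Lambda_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:box}, $M\ge cI$ and $|\nabla_pv|=|y|\le C_0$ in $Q_{r_0}$. Thus $\int v_{ii}\,\ud p_i\le2C_0$ on each segment of $Q_{r_0}$ parallel to the $p_i$-axis. The case $i=1$ gives the first statement.

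The symmetric part of $\cA$ is $\cof M$, so $\cA\xi\cdot\xi\ge c|\xi|^2$ and $|\cof M\,\xi|^2\le(\tr M)\,\cA\xi\cdot\xi$. The antisymmetric part has norm $2|v_{12}|$, and $v_{12}^2\le\Lambda_0v_{22}$. Hence we may take $G=C(1+\Lambda_0)(1+v_{22})$, and the case $i=2$ bounds $\int G\,\ud p_2$.
\end{proof}

\begin{thm}\label{thm:estimate}
Let $u$ be a normalized smooth solution in dimension three. Then $cI\le N\le CI$ in $S(0,1/2)$. Moreover, for $h\le1/2$,
\begin{equation}\label{eq:pinch}
(1-Ch^\gamma)N(0)\le N\le(1+Ch^\gamma)N(0)\quad\mbox{in }S(0,h).
\end{equation}
\end{thm}

\begin{proof}
Fix a unit vector $e\in\R^2$ and let $w=Me\cdot e$. For $x=(t,y)$ with $u(x)\le3/4$, and $0<h\le h_0$, put
\[
\rho(x,h)=h^{-1}\big(\sup\{e\cdot(\tilde y-y):(t,\tilde y)\in S(x,h)\}\big)^2.
\]
This function is continuous in $h$, is at most $C/h$, and tends to $2w(x)$ as $h\to0$.

Let $\hat u$ be a normalized rescaling \eqref{eq:rescale} with center $x$ and height $h$. Rotate the new $y$ variables so that $J^Te$ points along the first axis. Since $M=h^{-1}J\hat MJ^T$,
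\begin{equation}\label{eq:factor}
w=\lambda\hat v_{11},\qquad\lambda=h^{-1}|J^Te|^2,\qquad c\rho(x,h)\le\lambda\le C\rho(x,h).
\end{equation}
We may therefore fix a universal $\Lambda_1\ge1$ such that $w(x)=\Lambda_1\rho(x,h)$ implies $4C_1\le\hat v_{11}(0)\le C$.

\medskip
\emph{Step 1}: $w\le C$ in $S(0,1/2)$.

\medskip
Claim: If $u(x)\le3/4$ and $w(x)>\Lambda_1\rho(x,h_0)$, then there is a point $\tilde x$ with
\[
w(\tilde x)\ge(1+c)w(x),\qquad|\tilde x-x|\le Cw(x)^{-\gamma}.
\]

Indeed, by continuity there is $h<h_0$ with $w(x)=\Lambda_1\rho(x,h)$, and then $h\le C/w(x)$. Rescale as above, and let $s=\sup_{Q_{r_0}}\hat v_{11}$. Suppose that $s\le2\hat v_{11}(0)$. Then $s\le C$, so Lemma \ref{lem:structure} applies with a universal $\Lambda_0$. Also, $\hat v_{11}\le2C_1\le\hat v_{11}(0)/2$ on at least half of $Q_{3r_0/4}$. Proposition \ref{prop:growth}, applied to $g=2(s-\hat v_{11})/\hat v_{11}(0)$, gives $s\ge(1+c)\hat v_{11}(0)$. The last inequality is trivial if $s>2\hat v_{11}(0)$. Since $Q_{r_0}$ corresponds to a subset of $S(x,h)$, the claim follows from (F3).

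Now $\rho(x,h_0)\le C$, and by (F3) the distance from $S(0,1/2)$ to $\{u\ge3/4\}$ is at least $c$. Suppose that $w(x^0)$ exceeds a sufficiently large universal constant at some $x^0\in S(0,1/2)$. The claim produces points $x^j$ with
\[
w(x^j)\ge(1+c)^jw(x^0),\qquad\sum_j|x^{j+1}-x^j|\le Cw(x^0)^{-\gamma}.
\]
They stay in $\{u\le3/4\}$, where $w$ is bounded because $u$ is smooth. This is a contradiction. As $e$ is arbitrary, $N\ge cI$ in $S(0,1/2)$. The upper bound is in Lemma \ref{lem:box}.

\medskip
\emph{Step 2}: Proof of \eqref{eq:pinch}.

\medskip
Rescale with center $0$ and height $h\le1/2$. By Step 1, $\hat v_{11}\le C$ in $Q_{r_0}$. Let $s_-$ and $s_+$ be its infimum and supremum there. If $s_-<s_+$, then Proposition \ref{prop:growth} applies to one of the functions $2(s_+-\hat v_{11})/(s_+-s_-)$ and $2(\hat v_{11}-s_-)/(s_+-s_-)$. Hence $\osc_{Q_{r_0/2}}\hat v_{11}\le(1-c)(s_+-s_-)$. By \eqref{eq:factor} and Lemma \ref{lem:box}, for some universal $\theta\in(0,1)$,
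\[
\osc_{S(0,\theta h)}w\le(1-c)\osc_{S(0,h)}w.
\]
Thus $\osc_{S(0,h)}Me\cdot e\le Ch^\gamma$ for every unit vector $e$, and \eqref{eq:pinch} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:doubling}]
Let $n=3$ and fix $h>0$. For large $H$, normalize $S(0,H)$ and apply Theorem \ref{thm:estimate} to smooth approximations. The form of \eqref{eq:pinch} is invariant under rescalings. We obtain constant matrices $A_H>0$ such that
\[
(1-C(h/H)^\gamma)A_H\le\nabla_y^2u\le(1+C(h/H)^\gamma)A_H\quad\mbox{in }S(0,h).
\]
Sending $H\to\infty$, we see that $\nabla_y^2u$ is constant in $S(0,h)$, and hence in $\R^3$. By Lemma \ref{lem:split}, $u$ is standard. If $n=2$, apply this to $u(x_1,x_2)+x_3^2/2$.
\end{proof}

\begin{rem}\label{rem:obstacle}
For general $m$, at a point where $M=I$ and $\nabla_pv_{11}=0$,
\[
(\det M)_{11}=\Delta_pv_{11}+\Big(\sum_{i\ge2}v_{1ii}\Big)^2-\sum_{i,j\ge2}v_{1ij}^2.
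\]
The last two terms cancel when $m=2$. When $m\ge3$ their sum has no sign, so there is no analogue of \eqref{eq:w}.
\end{rem}

\section{Perturbations of standard solutions}\label{sec:flat}

Now $n$ is arbitrary. Let $\cP$ be the space of functions $\ell_0(p)+t\ell_1(p)$ with $\ell_0,\ell_1$ affine. The partial Legendre transforms of the standard solutions are the functions $V_B+P$, where $P\in\cP$ and
\[
V_B=\tfrac12Bp\cdot p-(\det B)\,\Phi(t),\qquad B>0.
\]
We prove a small perturbation result in the spirit of Savin \cite{S1}. In Lemma \ref{lem:bernstein} and Proposition \ref{prop:flat}, $f$ is smooth, positive and $K$-doubling with $\Lambda^{-1}\le\int_{-1}^1f\le\Lambda$, and constants may also depend on $\Lambda$. The lemma is a version of the Bernstein argument used in \cite{DS,JX}.

\begin{lem}\label{lem:bernstein}
Let $r\le1$ and $\cL=a_0f^{-1}\pa_{tt}+a_{ij}\pa_{p_i}\pa_{p_j}$, where $0\le a_0\le\Lambda$ and $0\le(a_{ij})\le\Lambda I$. If $z,\zeta\in C^2(\overline{Q_r})$ satisfy
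\[
\cL z\ge-\Lambda,\qquad\cL\zeta\ge\Lambda^{-1}z^2-\Lambda,\qquad|\zeta|\le\Lambda,
\]
then $z\le C(r)$ in $Q_{r/2}$.
\end{lem}

\begin{proof}
Let $\psi''=f(t)(r-|t|)^{-2\kappa-2}$, $\psi(0)=1$ and $\psi'(0)=0$. By \eqref{eq:int}, $\psi\ge c(r-|t|)^{-\kappa-1}$. Hence $\Psi=\psi(t)+\sum_i(r^2-p_i^2)^{-2}$ tends to infinity at $\pa Q_r$, is at most $C$ in $Q_{r/2}$, and satisfies $\cL\Psi\le C\Psi^2$. At a maximum point of $z+k\zeta-\Psi$,
\[
k\Lambda^{-1}z^2\le C\Psi^2+(k+1)\Lambda.
\]
For a large constant $k$ this gives $z\le\Psi+C$ there. So $z+k\zeta-\Psi\le C$ in $Q_r$.
\end{proof}

\begin{prop}\label{prop:flat}
There is $\delta_0>0$ such that the following holds. Let $v$ be a smooth solution of \eqref{eq:v} in $Q_1$ with $M>0$. Suppose that
\[
|v-V_B-P|\le\delta\le\delta_0\quad\mbox{in }Q_1,\qquad\Lambda^{-1}I\le B\le\Lambda I,\quad P\in\cP.
\]
Then $|M-B|\le C\delta$ and $|M(t,p)-M(0)|\le C\delta(|t|+|p|)^\gamma$ in $Q_{1/2}$.
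\end{prop}

\begin{proof}
In Steps 1 and 2 we assume that $P=0$ and $B=I$. This is achieved by subtracting $P$ and making a linear change of $p$ and a dilation, which affect only the constants. The letter $r$ denotes a small constant that decreases finitely many times.

\medskip
\emph{Step 1}: $M\ge(1-C\delta)I$ in $Q_r$.

\medskip
Let $u(t,y)=\sup_p(y\cdot p-v)$ and $U=\Phi(t)+|y|^2/2$. For $|t|,|y|\le1/2$, the supremum is attained at a point with $|p-y|\le2\sqrt\delta$. So $u$ is a smooth solution in this cylinder, and $|u-U|\le\delta$. Since $U\ge c$ on the boundary of the cylinder, Lemma \ref{lem:pog} gives $N\le CI$ in $T^{-1}(Q_r)$. By \eqref{eq:L}, Lemma \ref{lem:bernstein} applies to $L$, and $\Gamma(\cdot)\ge c|\nabla_y\cdot|^2$.

Let $w=(u-U)/\delta$. By \eqref{eq:L} and the inequality of the means, $LU\ge\det N+\tr M\ge n$, so $Lw\le0$. For a unit vector $e\in\R^m$, with derivatives taken in $y$,
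\[
L(1-w)^2\ge cw_e^2,\qquad Lw_e=0,\qquad L(w_e^2)\ge cw_{ee}^2,\qquad Lw_{ee}\ge0.
\]
Apply Lemma \ref{lem:bernstein} to $(z,\zeta)=(\pm w_e,(1-w)^2)$, and then to $(w_{ee},w_e^2)$. We obtain $w_{ee}\le C$, that is, $N\le(1+C\delta)I$.

\medskip
\emph{Step 2}: There are $B_1$ and $P_1\in\cP$ such that $|B_1-B|\le C\delta$ and, with $\rho=\delta^{1/(m+5)}$,
\begin{equation}\label{eq:improve}
|v-V_{B_1}-P_1|\le C\delta\big[\rho+(|t|+|p|)(\Phi(t)+|p|^2)\big]\quad\mbox{in }Q_r.
\end{equation}

Now let $w=(v-V_I)/\delta$. Then $|w|\le1$ and $\nabla_p^2w\ge-CI$. So on a smaller cube $|\nabla_pw|\le C$, and $\int\det(\nabla_p^2w+C'I)\,\ud p\le C$ for each $t$, where $C'$ is a large constant. This determinant dominates all elementary symmetric functions of $\nabla_p^2w$ up to a constant. Expanding $\det(I+\delta\nabla_p^2w)$ in \eqref{eq:v}, we obtain
\[
f^{-1}w_{tt}+\Delta_pw=F,\qquad\sup_t\int|F|\,\ud p\le C\delta.
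\]
Let $\tilde w$ and $\tilde F$ be the mollifications in $p$ at scale $\rho$. Then $|w-\tilde w|\le C\rho$, and $|\nabla_p^j\tilde F|\le C\delta\rho^{-m-j}\le C\rho$ for $j\le4$. Apply Lemma \ref{lem:bernstein} inductively, with $\cL=f^{-1}\pa_{tt}+\Delta_p$, $\zeta=(\pa_p^\beta\tilde w)^2$ and $z=\pm\pa_{p_i}\pa_p^\beta\tilde w$. This gives $|\nabla_p^j\tilde w|\le C$ for $j\le4$. By the equation, $|\pa_{tt}\nabla_p^j\tilde w|\le Cf$ for $j\le2$, and hence $|\pa_t\nabla_p^j\tilde w|\le C$ for $j\le2$.

Put $B'=\nabla_p^2\tilde w(0)$. Then $\nabla_p^2\tilde w(t,0)=B'+O(|t|)$. Up to affine functions of $t$,
\[
\nabla_p\tilde w(t,0)=O(\Phi),\qquad\tilde w(t,0)=-(\tr B')\Phi+O\big((|t|+\rho)\Phi\big).
\]
Since $V_{I+\delta B'}=V_I+\delta(\frac12B'p\cdot p-(\tr B')\Phi)+O(\delta^2)$, Taylor's formula in $p$ gives \eqref{eq:improve} with $B_1=I+\delta B'$. The form of \eqref{eq:improve} is preserved when we return to general $B$ and $P$.

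\medskip
\emph{Step 3}: Iteration.

\medskip
Let $\tau=\theta\int_{-\theta}^\theta f$, so that $c\theta^{\kappa+1}\le\tau\le C\theta$. The function $v^{(1)}(t,p)=\tau^{-1}v(\theta t,\sqrt\tau p)$ solves \eqref{eq:v} with the density $\theta^2f(\theta t)/\tau$, whose integral over $(-1,1)$ is $1$. Its Hessian in $p$ is that of $v$. By \eqref{eq:improve}, its uniform distance in $Q_1$ from the corresponding family $V_{B_1}+\cP$ is at most $C\delta(\rho/\tau+\theta+\sqrt\tau)$. This is less than $\delta/2$ if we choose first $\theta$ and then $\delta_0$ small.

Repeating the argument, we obtain functions $v^{(j)}$ within $2^{-j}\delta$ of $V_{B_j}+\cP$, with $|B_{j+1}-B_j|\le C2^{-j}\delta$. For small $\delta_0$ all $B_j$ lie between $(2\Lambda)^{-1}I$ and $2\Lambda I$, so the constants do not deteriorate. Since $v$ is smooth, $B_j\to M(0)$. Therefore $|M(0)-B|\le C\delta$.

A translation changes $V_B$ only by an element of $\cP$. So, with a larger $\Lambda$ and a smaller $\delta_0$, the last bound applies at every point of $Q_{1/2}$, and $|M-B|\le C\delta$ there. Applied to $v^{(j)}$, it gives $|M-B_j|\le C2^{-j}\delta$ in $Q_{\theta_1^j/2}$, for a constant $\theta_1\in(0,1)$. The H\"older bound follows.
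\end{proof}

A normalized standard solution has $\Lambda_2^{-1}I\le B\le\Lambda_2I$ for a universal $\Lambda_2$. Call a normalized solution \emph{flat} if $\sup_{Q_{r_0}}|v-V_B-P|<\delta_1$ for some such $B$ and some $P\in\cP$. Here $\delta_1$ is universal, and so small that Proposition \ref{prop:flat} applies after dilating $Q_{r_0}$ to $Q_1$. If normalized entire solutions converge to a standard solution, then all but finitely many of them are flat.

\begin{cor}\label{cor:flat}
If an entire solution $u$ is not standard, then there is $H(u)$ such that no normalized rescaling of $u$ with center $0$ and height $h\ge H(u)$ is flat.
\end{cor}

\begin{proof}
Suppose that there are flat rescalings with heights $h_j\to\infty$. Their smooth approximations are flat as well. By Lemma \ref{lem:box}, a fixed section $S(0,h)$ of $u$ corresponds to a subset of $Q_{s_j}$, with $s_j\to0$. Proposition \ref{prop:flat} gives constant matrices $A_j>0$ with $(1-Cs_j^\gamma)A_j\le\nabla_y^2u\le(1+Cs_j^\gamma)A_j$ in $S(0,h)$. Thus $\nabla_y^2u$ is constant, and $u$ is standard by Lemma \ref{lem:split}.
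\end{proof}

\section{Liouville theorems in higher dimensions}\label{sec:high}

We first treat quadratic growth. The use of the supremum of second differences together with a blowdown follows Caffarelli-Li \cite{CL2}.

\begin{prop}\label{prop:quad}
Let $n\ge4$, let $u$ be a normalized entire solution, and let $E\subset\R^m$ be a subspace of dimension $n-3$. If $u(0,y)=O(|y|^2)$ as $|y|\to\infty$ in $E$, then $u$ is standard.
\end{prop}

\begin{proof}
In this proof constants may depend on $u$.

\medskip
\emph{Step 1}: The blowdown.

\medskip
Let $J_h$ be the matrix of a normalized rescaling with center $0$ and large height $h$, and let $e\in E$ be a unit vector. By Lemma \ref{lem:box}, $u_{ee}\le Ch|J_h^{-1}e|^2$ in $S(0,h/2)$. The growth assumption gives $(0,c\sqrt h\,e)\in S(0,h)$, so $h|J_h^{-1}e|^2\le C$. Hence $u_{ee}\le C$ in $\R^n$. Since $u(0,C_0e)\ge1$, we also have $h|J_h^{-1}e|^2\ge c$.

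We may thus compose the normalized rescalings with linear maps of $y$, bounded together with their inverses, so that the new matrices equal $\sqrt h\,I$ on $E$. By (F4), along some sequence $h_j\to\infty$ these rescalings $u_j$ converge to an entire solution $u_\infty$, and the normalized ones converge to a rescaling of $u_\infty$. By Corollary \ref{cor:flat}, it suffices to show that $u_\infty$ is standard.

Fix a unit vector $e\in E$, and let
\[
\Delta_su(x)=\frac{u(x+se)+u(x-se)-2u(x)}{s^2},\qquad\lambda=\sup_{x\in\R^n,\,s>0}\Delta_su(x)\in(0,\infty).
\]
This supremum is the same for every $u_j$, so $(u_\infty)_{ee}\le\lambda$.

\medskip
\emph{Step 2}: $(u_\infty(0,\cdot))_{ee}\equiv\lambda$.

\medskip
Let $0<\eta<\va$ be small. Choose a point and a step at which $\Delta_su>\lambda-\eta$. For large $j$ they correspond to a point $\bar x$ with $u_j(\bar x)<\va/4$ and to a step $s<\eta$. Take a smooth solution $\tilde u$, with density $f$, that approximates $u_j$ closely enough on a large section. Then $|\tilde u-u_j|<\eta$ there, $\tilde u(\bar x)<\va/2$, and the function $g=\lambda+\eta-\Delta_s\tilde u$ satisfies
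\[
0<g\le\lambda+\eta\quad\mbox{in }\{\tilde u\le\va^{-1}+1\},\qquad g(\bar x)<3\eta.
\]
Let $L$ and $\Gamma$ be associated with $\tilde u$, and let $\ud\mu=f\,\ud x$. By the concavity of $\log\det$, $Lg\le0$.

The function $g_1=g+8\eta\va^{-1}(\tilde u-\va)$ is positive on $\pa\{\tilde u<\va\}$, and $g_1(\bar x)<-\eta$. Let $\mathcal C\subset\{\tilde u<\va\}$ be the part of its lower contact set where $g_1<0$. On $\mathcal C$,
\[
g\le16\eta,\qquad\det\nabla^2g_1\le f\,(Lg_1/n)^n\le f\,(8\eta/\va)^n.
\]
Since $\nabla g_1(\mathcal C)$ contains a ball of radius $c\eta$, we get $\mu(\mathcal C)\ge c(\va)$.

Next, the matrix $f\tilde u^{ij}$ is divergence free. Testing $Lg\le0$ with $\chi^2/g$, where $\chi=(\va^{-1}+1-\tilde u)^+$, gives
\[
\int\chi^2\Gamma(\log g)\,\ud\mu\le4\int\Gamma(\chi)\,\ud\mu=4n\int\chi\,\ud\mu\le C(\va).
\]
By Lemma \ref{lem:pog} and \eqref{eq:L}, $\int_{\{\tilde u<1/\va\}}|\nabla_y\log g|^2\ud\mu\le C(\va)$. By Fubini's theorem and Chebyshev's inequality, there is a value of $t$ such that the convex slice $\Sigma=\{y:\tilde u(t,y)<1/\va\}$ satisfies
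\[
|\{y:(t,y)\in\mathcal C\}|\ge c(\va),\qquad\int_\Sigma|\nabla_y\log g|^2\ud y\le C(\va).
\]
Moreover, $|t|\le C\va^\gamma$ by (F3). The Poincar\'e inequality on $\Sigma$ bounds the $L^2$ norm of $(\log(g/16\eta))^+$ by $C(\va)$. Since $g\le\lambda+1$, it follows that $\int_\Sigma g\,\ud y\to0$ as $\eta\to0$.

Send $\eta\to0$ and $j\to\infty$. We find $t_\va$ with $|t_\va|\le C\va^\gamma$ such that $(u_\infty(t_\va,\cdot))_{ee}=\lambda$ in $\{u_\infty(t_\va,\cdot)<1/\va\}$. Then send $\va\to0$.

\medskip
\emph{Step 3}: $(u_\infty)_{ee}\equiv\lambda$ in $\R^n$.

\medskip
Fix $y$, and for $q\in\R$ let
\[
W(t,q)=\sup_{s\in\R}\big(qs-u_\infty(t,y+se)\big)-\frac{q^2}{2\lambda}.
\]
By Step 2, $u_\infty$ is superlinear along one line parallel to $e$, and hence along all of them. So $W$ is finite, and it is $C^1$ by (F1). It is concave in $t$. It is convex in $q$ because $(u_\infty)_{ee}\le\lambda$, and $W(0,\cdot)$ is affine by Step 2.

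Thus $(W(t,\cdot)-W(0,\cdot))/t$ is convex for $t>0$ and concave for $t<0$. Its limit $W_t(0,\cdot)$ is therefore affine. The convex function $W(t,\cdot)$ lies below the affine function $W(0,\cdot)+tW_t(0,\cdot)$, so it is affine as well. This proves Step 3.

\medskip
Steps 2 and 3 apply to every unit vector $e\in E$. By Lemma \ref{lem:split}, a rescaling of $u_\infty$ is the sum of $|y'|^2/2$ and an entire solution in $\R^3$. The latter is standard by Theorem \ref{thm:doubling}, and hence so is $u_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
After a translation and the subtraction of an affine function, $E$ is a linear subspace of $\{t=0\}$, $u(0)=0$ and $\nabla u(0)=0$. Let $k=n-3$ and
\[
E_h=h^{-1/2}\big(S(0,h)\cap E\big),\qquad\vartheta(h)=1/|E_h|,
\]
where $|\cdot|$ is the $k$-dimensional volume. Ratios of values of $\vartheta$ are preserved by rescalings with center $0$. Applying Lemma \ref{lem:box} at height $H$, we get
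\begin{equation}\label{eq:mono}
cE_H\subset E_h\quad\mbox{and}\quad\vartheta(h)\le C\vartheta(H)\qquad\mbox{for }h\le H.
\end{equation}
Also, $-cE_h\subset E_h$ by (F2).

\medskip
Claim: There is a universal $\Lambda_3>1$ such that, if $u$ is not standard, then $\vartheta(\Lambda_3h)\ge2\vartheta(h)$ for all $h\ge H(u)$.

\medskip
Indeed, otherwise there are nonstandard solutions $u_j$, subspaces $E^j$ and heights $h_j\ge H(u_j)$ with $\vartheta_j(jh_j)<2\vartheta_j(h_j)$. Normalize $u_j$ at height $h_j$. Along a subsequence, the rescalings converge to a normalized entire solution and the rescaled subspaces converge. By \eqref{eq:mono}, the limit satisfies $|E_h|\ge c$ and $E_h\subset B_C$ for all $h\ge1$. Since $E_h$ is convex and contains $-cE_h$, it contains a ball in $E$ of fixed radius centered at $0$. So the limit grows at most quadratically on $E$, and it is standard by Proposition \ref{prop:quad}. Then the rescalings are flat for large $j$, contrary to Corollary \ref{cor:flat}.

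\medskip
By the claim and \eqref{eq:mono}, $\vartheta(h)\ge c(u,E)h^\sigma$ for large $h$, where $\sigma\in(0,k/2)$ is universal. Taking $h=2\sup_{E\cap B_R}u$, we obtain $R^k\le C(u,E)h^{k/2-\sigma}$. The theorem follows for any $\va$ with $2<2+\va<k/(k/2-\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
(a) The exponent $0$ belongs to the set by the J\"orgens-Calabi-Pogorelov theorem. Suppose that $\al$ belongs to it, that $\al_j\to\al$, and that $u_j$ is a nonstandard solution for $\al_j$. The measures $|t|^{\al_j}\ud t$ are $K$-doubling with a common $K$. Normalize $u_j$ with center $0$ and height $H(u_j)$. The rescalings have right hand sides $c_j|t|^{\al_j}$, with $c\le c_j\le C$ by (F3). By (F4), a subsequence converges to an entire solution for a positive multiple of $|t|^\al$, which is standard. This contradicts Corollary \ref{cor:flat}.

\medskip
(b) We may assume that $u(0)=0$ and $\nabla u(0)=0$. Let $e$ be one of $e_4,\dots,e_n$, and put $z=x\cdot e$. Since $S(0,h)$ is symmetric in $z$, we can choose a normalizing map that commutes with the reflection. It stretches $e$ by some factor $d_h>0$. The smooth approximations $\tilde u$ of the rescaled solution are even in $z$ by uniqueness.

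Let $\bar x=se$ with $0<s<\tau$, and let $\bar\ell$ be the tangent plane of $\tilde u$ at $\bar x$. For small universal $\tau$ and $h_1$, the set $\Omega=S(\bar x,h_1)\cap\{0<z<\tau\}$ lies in $S(0,1/2)$. Consider
\[
\varphi=\tilde u_e-\sigma z+\eta(\tilde u-\bar\ell-kz^2)\quad\mbox{in }\Omega.
\]
By Lemma \ref{lem:box} and \eqref{eq:L}, $\Gamma(z)\ge c$. So $L\varphi=\eta(n-2k\Gamma(z))\le0$ for a large universal $k$. Decrease $\tau$ so that $k\tau^2\le h_1/2$. We have $\tilde u_e=0$ where $z=0$ and $\tilde u_e\ge0$ in $\Omega$. By (F3), $\tilde u_e\ge c(\tau)>0$ where $z=\tau$. Choosing first $\eta$ and then $\sigma$ small and universal, we get $\varphi\ge0$ on $\pa\Omega$. By the maximum principle, $\tilde u_e(se)\ge\sigma s$.

In the original variables this gives $u(se)\ge chs^2/d_h^2$ for $0<s<\tau d_h$. Taking $s=1$, we find $d_h\ge c(u)\sqrt h$ for large $h$. Hence $u(se)=O(s^2)$. By convexity, $u$ grows at most quadratically on the span of $e_4,\dots,e_n$, and Theorem \ref{thm:gap} shows that $u$ is standard.
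\end{proof}

\end{document}
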